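# Well-posed EFT of gravity without spurious degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reduction of derivative order removes the spurious degrees of freedom of the effective field theory (EFT) of gravity, but it produces a formal series whose truncations need not define an evolution. The known well-posed formulation of general gravitational EFTs instead keeps additional massive modes. Here we obtain well-posedness without additional modes. For every vacuum EFT and every order $n$, we construct a spatially covariant canonical action that can be taken at face value at finite cutoff length $\ell$. The corrections to its Hamiltonian constraint are evaluated after Ricci flow for a time $\ell^2$, and constant mean curvature is imposed as a constraint. For closed slices and small $\ell$ we prove that the theory has exactly two degrees of freedom and that its constraints propagate exactly. Its Cauchy problem is well posed in Sobolev spaces, with a lifespan and bounds independent of $\ell$. Its solutions satisfy the covariant field equations up to $O(\ell^{2n+2})$.

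## 1 Introduction

The two-loop divergence of general relativity [1] forces terms of higher order in curvature into the gravitational action. They should describe small corrections to the dynamics of two graviton polarizations. A truncated action, however, has higher derivative field equations, whose additional solutions are generically unstable [2]. Strict perturbation theory avoids these solutions, but it does not give a closed system that can be evolved without re-expansion.

One remedy is to reduce the derivative order with perturbative constraints [3–5]. Glavan, Mukohyama and Zlosnik [6] applied it to general relativity with a Riemann-cubed term. To first order in the coupling they found a canonical action with first-class constraints, of the minimally modified gravity type [7]. They left open the extension to higher orders and the exact consistency of the constraints. At finite coupling there is also an analytic difficulty. The reduced equations contain higher spatial derivatives, and such equations are often ill posed [11].

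Other work starts from the Cauchy problem. Theories with second order equations are well posed at weak coupling [8], but Riemann-cubed gravity is not among them. The "fixing" method [9] controls short wavelengths with auxiliary fields added to the equations of motion. The most general result is that of Figueras, Held and Kovács [10], who make vacuum EFTs well posed by covariant field redefinitions. Their formulation propagates unphysical massive modes. Gavassino, Kovács and Reall [11] prescribe the initial data of these modes by order reduction, but the modes remain in the equations. Such higher derivative systems are only weakly hyperbolic in the standard norms of the metric [12]. Estimates uniform in the heavy scale are known in special models, such as a scalar theory [13] and $f(R)$ gravity [14].

We consider the general action

$$
S[\boldsymbol g]=\frac1{\kappa^2}\int d^4x\,\sqrt{-\boldsymbol g}\,\Big[\boldsymbol R-2\Lambda+\sum_{j\ge2}\ell^{2j}\boldsymbol L_j\Big].\tag{1.1}
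$$

Each $\boldsymbol L_j$ is a scalar polynomial of mass dimension $2j+2$ in $\Lambda$, the Riemann tensor and its covariant derivatives, with at least three such factors in every monomial. Parity-odd terms are allowed. Perturbative redefinitions of the metric bring the vacuum EFT to this form [15]. The model of [6] has $\boldsymbol L_2=\pm\mathrm{Riem}^3$ and $\ell^4=|\alpha|\kappa^4$. We set $\kappa=1$.

For every $n\ge2$ we construct an action with three properties.

1. It has exactly two degrees of freedom at finite $\ell$.
2. Its Cauchy problem is well posed, uniformly as $\ell\to0$.
3. Its solutions solve the field equations of (1.1) through order $\ell^{2n}$, with a proved error bound.

To our knowledge no earlier formulation of a general gravitational EFT combines the first two. The action is spatially nonlocal, through a flow of duration $\ell^2$. The result holds for closed slices of constant mean curvature (CMC) $t$ with $t^2>3\Lambda$.

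Several ingredients are borrowed. We use the covariant phase space [16], whose application to perturbative solutions also appears in [17]. Adding a gauge condition as a constraint is a standard device of minimally modified gravity [18], and is also used in [6]. Smoothing by a geometric flow is familiar from gauge theory and has been studied for gravity [19]. The evolution scheme adapts that of Andersson and Moncrief [20]. The new step is to place the Ricci flow inside the Hamiltonian constraint and to show that all corrections then become lower order terms, uniformly in $\ell$.

Section 2 prepares the formal reduced action. Section 3 defines the theory at finite $\ell$ and estimates its corrections. Section 4 proves the three properties, and Section 5 discusses their scope. Appendix A contains the technical details.

## 2 ADM decomposition and the formal reduced action

Let $\Sigma$ be a closed oriented three-manifold. For a canonical pair $(g_{ij},\pi^{ij})$ we define $K_{ij}$ by $\pi^{ij}=-\sqrt g\,(K^{ij}-kg^{ij})$, with $k=g^{ij}K_{ij}$, and write $z=(g,K)$. The constraints of general relativity are

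$$
\mathcal H^{(0)}=-\sqrt g\,h_0,\quad h_0=R+k^2-|K|^2-2\Lambda,\qquad
\mathcal H_i=2\sqrt g\,M_i,\quad M_i=\nabla^jK_{ij}-\nabla_ik .\tag{2.1}
$$

Square brackets denote smearing, $N$ is the lapse and $\beta^i$ is the shift.

We call $\Lambda$, $\nabla^aR_{ij}$, $\nabla^aK_{ij}$ and, for $a\ge1$, $\nabla^aN$ *factors*. Their *weights* are $2$, $a+2$, $a+1$ and $a$. The *degree* of a monomial is its number of factors. A functional is *cubic of weight $d$* if it is the integral of a covariant polynomial, linear in $N$, whose monomials have weight $d$ and degree at least three.

We need formal series

$$
\mathcal H=\mathcal H^{(0)}+\sum_{j\ge2}\ell^{2j}\mathcal H^{(j)},\qquad
\gamma_{ij}=g_{ij}+O(\ell^4),
$$

with coefficients that are covariant polynomials in $z$, and with the following properties.

- **(R1)** $\mathcal H^{(j)}[N]$ is cubic of weight $2j+2$.
- **(R2)** Order by order, $\{\mathcal H(x),\mathcal H[N]\}$ is a linear combination of $\mathcal H$, $\mathcal H_i$ and their spatial derivatives.
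- **(R3)** Let $\boldsymbol E^{\mu\nu}$ be the field equations of (1.1), evaluated on
$$
\boldsymbol g=-N^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).\tag{2.2}
$$
Order by order, $\boldsymbol E^{\mu\nu}$ is a linear combination of $\mathcal H$, $\mathcal H_i$, $\dot z-\{z,\mathcal H[N]+\mathcal H_i[\beta^i]\}$ and their derivatives.

The rest of this section constructs them. Identities between integrals are understood as identities between densities modulo divergences. They concern only Taylor coefficients at a point, so no convergence is assumed.

**Gaussian gauge.** Take $\boldsymbol g=-dt^2+\gamma_{ij}dx^idx^j$ and $\mathcal K=-\frac12\partial_t\gamma$. At $\ell=0$ the spatial field equations can be solved for $\partial_t\mathcal K$. For arbitrary data $y=(\gamma,\mathcal K)$ at $t=0$, they therefore have a unique solution $\boldsymbol g(y)$ as a formal series in $t$ and $\ell$. Its coefficients are covariant polynomials in $y$, and every $\partial_t^b\mathcal K$ has degree at least one.

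Let $\mathcal C=-\delta S/\delta N$ and $\mathcal C_i=-\delta S/\delta\beta^i$, evaluated on $\boldsymbol g(y)$ at $t=0$. The Bianchi identity is a homogeneous linear evolution system for these components of the field equations. Hence $\boldsymbol g(y)$ solves all the equations exactly when $\mathcal C=\mathcal C_i=0$.

Displace the slice in such a solution by $\xi=N\partial_t+\beta^i\partial_i$. Extend $\xi$ off the slice so that $\mathcal L_\xi\boldsymbol g$ preserves the gauge, and let $\Xi$ be the induced change of $y$. Every slice has its own Gaussian coordinates. Thus $\Xi$ is tangent to the constraint surface, and $\dot y=\Xi$ in any foliation.

Conversely, $\dot y=\Xi$ fixes all time derivatives of $y$. A solution with constrained data therefore has the same Taylor series as $\boldsymbol g(y)$ foliated with the given lapse and shift, and it solves the covariant equations.

**Symplectic structure.** Write the variation of the Lagrangian form as $\delta\boldsymbol L=\boldsymbol E\cdot\delta\boldsymbol g+d\theta(\delta\boldsymbol g)$, with $\theta$ covariant. The Noether current obeys the off-shell identity [16]

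$$
\theta(\mathcal L_\xi\boldsymbol g)-\iota_\xi\boldsymbol L=\boldsymbol C_\xi+dQ_\xi ,\tag{2.3}
$$

where $\boldsymbol C_\xi$ pulls back to $N\mathcal C+\beta^i\mathcal C_i$ on the slice. Varying at fixed $\xi$, with $\omega=\delta\theta$, gives

$$
\omega(\delta\boldsymbol g,\mathcal L_\xi\boldsymbol g)=\delta\boldsymbol C_\xi+\iota_\xi(\boldsymbol E\cdot\delta\boldsymbol g)+\text{exact}.
$$

Let $\Theta$ be $\int_\Sigma\theta$ evaluated on the family $\boldsymbol g(y)$. At constrained $y$, and for arbitrary $\delta y$, we obtain

$$
\delta\Theta(\delta y,\Xi)=\delta\big(\mathcal C[N]+\mathcal C_i[\beta^i]\big).\tag{2.4}
$$

For a time-independent tangential $\xi$, (2.3) also gives $\Theta(\mathcal L_\beta y)=\mathcal C_i[\beta^i]$ at every $y$.

**Canonical variables.** Let $\pi_0$ be the ADM momentum of $y$. Up to the variation of an invariant functional, $\Theta=\int\pi_0\,\delta\gamma+O(\ell^4)$. After integration by parts the lowest correction has the form

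$$
\ell^{2j}\int(a\,\delta\gamma+b\,\delta\pi_0),
$$

with $a$ and $b$ covariant. They have degree at least two because $\boldsymbol L_j$ has at least three factors. The change $g=\gamma-\ell^{2j}b$, $\pi=\pi_0+\ell^{2j}a$ removes this correction, up to an exact term and higher corrections of the same kind. Iterating gives $\Theta=\int\pi\,\delta g$ up to the variation of an invariant functional.

It follows that $\mathcal C_i=\mathcal H_i$. Define $\mathcal H$ and $\gamma$ by expressing $\mathcal C$ and the spatial metric in the new variables. By (2.4), $\Xi$ is the Hamiltonian vector field of $\mathcal H[N]+\mathcal H_i[\beta^i]$ on the constraint surface. So the bracket in (R2) vanishes on that surface, and $\boldsymbol E^{\mu\nu}$ vanishes on all formal canonical solutions. Appendix A.1 turns these statements into (R2) and (R3).

**Counting factors.** On flat space a variation of the lapse changes only $\boldsymbol R_{0i0j}$, by $\partial_i\partial_j\delta N$. Every other term in the variation of a curvature factor contains a factor itself. The contribution of $\boldsymbol L_j$ to $\mathcal C$ is therefore a spatial divergence of degree at least two, plus terms of degree at least three.

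Eliminating $\partial_t^b\mathcal K$ and changing variables preserve this form. In particular, a shift $u$ of the metric changes $\mathcal H^{(0)}$ by $-\sqrt g\,(\nabla^i\nabla^ju_{ij}-\Delta\operatorname{tr}u)$ plus terms with an additional factor, and $u$ has degree at least two. After smearing, each divergence can be moved onto $N$, where it supplies the third factor. The weights follow from dimensional analysis. This proves (R1).

## 3 Completion of the reduced action at finite coupling

### 3.1 The action

Let $\Phi_\tau$ be the flow of $(g,K,N)$ defined by

$$
\partial_\tau g_{ij}=-2R_{ij},\qquad\partial_\tau K_{ij}=\Delta K_{ij},\qquad\partial_\tau N=\Delta N .\tag{3.1}
$$

For a local invariant functional $I$, define $\mathcal DI$ by $\partial_\tau(I\circ\Phi_\tau)=(\mathcal DI)\circ\Phi_\tau$. The operator $\mathcal D$ raises the weight by two and does not lower the degree. Fix $n\ge2$ and set

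$$
J_p=\sum_{j=2}^p\frac{(-\mathcal D)^{p-j}}{(p-j)!}\,\mathcal H^{(j)}[N],\qquad
V[N]=\sum_{p=2}^n\ell^{2p}\,J_p\circ\Phi_{\ell^2}.\tag{3.2}
$$

Each $J_p$ is cubic of weight $2p+2$. The alternating sum cancels the effect of the flow through order $\ell^{2n}$.

Since $V$ is linear in $N$, we can write $V[N]=\int\sqrt g\,Nv$. The completed action is

$$
\mathscr S_\ell=\int dt\int_\Sigma d^3x\,\Big[\pi^{ij}\dot g_{ij}-N\mathcal H_\ell-\beta^i\mathcal H_i-\lambda\chi\Big],\tag{3.3}
$$

where $\lambda$ is a multiplier and

$$
\mathcal H_\ell=-\sqrt g\,h,\quad h=h_0-v,\qquad\chi=2\sqrt g\,A,\quad A=k-t .
$$

It contains no background metric and is exactly invariant under spatial diffeomorphisms. From now on it is not expanded in $\ell$.

For $n=2$ the prescription is simply to evaluate the first correction to the Hamiltonian constraint on the flowed fields. The explicit correction found in [6] has property (R1), so it can be used in (3.2).

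### 3.2 Size of the corrections

Fix a smooth metric $\hat g$, with connection $\hat\nabla$, to define Sobolev norms $\|\cdot\|_r$ of integer order. Let $\mathcal X^\sigma=H^\sigma\times H^{\sigma-1}$.

A set of fields is *admissible* if it is bounded and $g\ge c\hat g$ on it for some $c>0$. The time $t$ ranges over a compact interval on which $t^2>3\Lambda$. We write $f=O(\ell^p)$ for a smooth function of the fields if $f$ and each of its Fréchet derivatives are bounded by $C\ell^p$ on admissible sets, for $\ell$ small enough.

Let $X_N$, $Y_N$ and $Z_\lambda$ be the Hamiltonian vector fields of $\mathcal H^{(0)}[N]$, $V[N]$ and $\chi[\lambda]$. When they act on a function, $N$ and $\lambda$ are held fixed. The central estimate is that for $\sigma\ge4$, $z\in\mathcal X^\sigma$ and $\|N\|_\sigma\le1$,

$$
\begin{aligned}
Y_N&=O(1)\ \text{in }\mathcal X^{\sigma},&\qquad Y_N&=O(\ell)\ \text{in }\mathcal X^{\sigma-1},\\
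v&=O(1)\ \text{in }H^{\sigma-1},&\qquad v&=O(\ell)\ \text{in }H^{\sigma-2}.
\end{aligned}\tag{3.4}
$$

Thus $Y_N$ loses no derivatives, however many are present in (1.1).

To prove it we use the DeTurck form of the flow [21], which gives the same $V$ because the $J_p$ are invariant. Expand $J_p$ in terms of $\hat\nabla$. Count $\hat\nabla^ag$ with $a\ge1$ as a factor of weight $a$, and count derivatives of the curvature of $\hat g$ as factors of their usual weight. Undifferentiated $N$ and functions of $g$ have weight zero.

By the smoothing estimate (A.3), a flowed quantity $f$ of weight $q$ obeys, at $\tau=\ell^2$,

$$
\|f\|_r\le C\ell^{-(q+r-\sigma)_+},\qquad\|f\|_{L^\infty}\le C\ell^{-(q-2)_+}.
$$

Consider a monomial of weight $d\ge5$ with at least two factors of positive weight, and let $\sigma-2\le r\le\sigma$. The product inequality bounds its $H^r$ norm by a sum of terms, each with one entry in $H^r$ and the rest in $L^\infty$. The $i$th term carries $\ell^{-e}$, with

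$$
e=(q_i+r-\sigma)_++\sum_{j\ne i}(q_j-2)_+\ \le\ d-1+r-\sigma .\tag{3.5}
$$

Indeed, if $q_i+r-\sigma\ge0$, some other entry has positive weight, so the sum is at most $d-q_i-1$. Otherwise $e\le\sum_j(q_j-2)_+\le d-3$.

The gradients of $J_p$ with respect to $g$ and $N$ have weight $2p+2$, and the gradient with respect to $K$ has weight $2p+1$. All three have degree at least two. By (3.5), the gradient of $\ell^{2p}J_p$ at the flowed fields is bounded in $H^{\sigma-1}\times H^\sigma\times H^{\sigma-1}$, with the components ordered as $(g,K,N)$. It is of size $\ell$ in the norms one order lower.

The adjoint estimate (A.4) carries both bounds back to $\tau=0$. The Hamiltonian vector field is algebraic in the gradient and in $z$, with $Y_Ng$ involving only the $K$-gradient. This proves the bounds (3.4). Appendix A.2 extends them to Fréchet derivatives.

### 3.3 Agreement with the formal series

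Let $V^{\rm loc}=\sum_{j=2}^n\ell^{2j}\mathcal H^{(j)}[N]$, with associated $Y^{\rm loc}_N$ and $v^{\rm loc}$. Taylor's formula in $\tau$ gives

$$
V-V^{\rm loc}=\ell^{2n+2}\sum_{p=2}^n\int_0^1d\vartheta\,\frac{(1-\vartheta)^{n-p}}{(n-p)!}\,\big(\mathcal D^{n-p+1}J_p\big)\circ\Phi_{\vartheta\ell^2}.
$$

The local functionals on the right have weight $2n+4$. If $r\ge2$ and $\sigma\ge r+2n+4$, their gradients are bounded in $H^r\times H^{r+1}\times H^r$ without any use of smoothing. By (A.4),

$$
Y_N-Y_N^{\rm loc}=O(\ell^{2n+2})\ \text{in }\mathcal X^{r+1},\qquad v-v^{\rm loc}=O(\ell^{2n+2})\ \text{in }H^r .\tag{3.6}
$$

## 4 Analysis of the completed canonical action

With $D_t=\partial_t-\mathcal L_\beta$, the equations of (3.3) are

$$
D_tz=(X_N+Y_N+Z_\lambda)z,\qquad h=M_i=A=0 .\tag{4.1}
$$

Define $W^i=g^{ab}(\Gamma^i_{ab}-\hat\Gamma^i_{ab})$ and $\mathcal U^\sigma=\mathcal X^\sigma\times H^\sigma$. We measure data by the norm of $(z,W)$ in $\mathcal U^s$, which is finite whenever $g\in H^{s+1}$ and $K\in H^{s-1}$.

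**Main result.** *Fix the action (1.1), integers $n\ge2$ and $s\ge6$, an admissible set in $\mathcal U^s$, and a time $t_0$ with $t_0^2>3\Lambda$. There are positive constants $\ell_0$, $T$ and $C$ such that the following holds for all $0<\ell\le\ell_0$.*

**(I)** *The constraints $\mathcal H_i$ are first class, the pair $(\mathcal H_\ell,\chi)$ is second class, and there are no further constraints. Solutions of the constraints in the set are related to CMC data of general relativity by a unique conformal factor close to one, and conversely. This correspondence preserves the reduced symplectic form.*

**(II)** *Data in the set that satisfy the constraints at $t_0$ launch a solution of (4.1) for $|t-t_0|\le T$. It is continuous and bounded by $C$ in $\mathcal U^s$, and $N\ge1/C$. In the spatial gauge (4.8) it is unique and depends on the data with Lipschitz constant $C$ in $\mathcal U^{s-1}$.*

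**(III)** *Given $m$, let $s$ be sufficiently large. Let $\boldsymbol g_\ell$ be the metric (2.2) built from this solution, with $\gamma$ and the action (1.1) truncated at order $\ell^{2n}$. Then $\|\boldsymbol g_\ell\|_{C^m}\le C$, and*

$$
\|\lambda\|_{C^m}+\|\boldsymbol E^{\mu\nu}(\boldsymbol g_\ell)\|_{C^m}\le C\ell^{2n+2},\tag{4.2}
$$

*where the norms include time derivatives.*

Parts (I) and (II) use only (R1).

**Determining the multipliers.** The ADM equations give $X_Ng=-2NK$ and

$$
X_NK_{ij}=-\nabla_i\nabla_jN+N\big(R_{ij}+kK_{ij}-2K_{il}K^l{}_j-\Lambda g_{ij}-\tfrac14h_0g_{ij}\big).
$$

The field $Z_\lambda$ is a conformal transformation. With $\mathring K$ the traceless part of $K$,

$$
Z_\lambda g=\lambda g,\qquad Z_\lambda\mathring K=-\tfrac12\lambda\mathring K,\qquad Z_\lambda k=-\tfrac32\lambda A .
$$

Define $L=-\Delta+|\mathring K|^2+t^2/3-\Lambda$. Then

$$
\begin{aligned}
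X_Nk&=LN+\tfrac14h_0N+\tfrac13(k+t)AN,\\
X_Nh_0&=-2N\nabla^iM_i-4M^i\nabla_iN+kh_0N,\\
Z_\lambda h_0&=2L\lambda-h_0\lambda+\tfrac23(t-2k)A\lambda .
\end{aligned}\tag{4.3}
$$

On the constraint surface $h_0=v$. Preservation of $A$ and $h$ therefore requires

$$
LN+\tfrac14vN+Y_Nk=1,\tag{4.4}
$$

$$
2L\lambda-v\lambda-Z_\lambda v=(X_N+Y_N)v-Y_Nh_0-kvN .\tag{4.5}
$$

We use these equations to define $N$ and $\lambda$ off the constraint surface as well.

Let $z\in\mathcal X^\sigma$ with $\sigma\ge5$. Since $t^2>3\Lambda$, the potential in $L$ is positive. So $L:H^{r+2}\to H^r$ is an isomorphism for $0\le r\le\sigma-1$, uniformly on admissible sets.

By (3.4), the operators on the left of (4.4) and (4.5) differ from $L$ and $2L$ by $O(\ell)$ as maps $H^\sigma\to H^{\sigma-2}$. Neumann series invert them. Thus $N=L^{-1}1+O(\ell)$ in $H^\sigma$, and the maximum principle gives a positive lower bound on $N$. The $O(1)$ bounds in (3.4) put $LN$ in $H^{\sigma-1}$, which gains one more derivative.

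The right side of (4.5) is $O(1)$ in $H^{\sigma-2}$. For the term $X_Nv$, this follows from $X_N\in\mathcal X^{\sigma-1}$ and (3.4) at level $\sigma-1$. Hence

$$
N=O(1)\ \text{in }H^{\sigma+1},\qquad\lambda=O(1)\ \text{in }H^\sigma .\tag{4.6}
$$

**Degrees of freedom.** Spatial covariance gives the exact relation

$$
\{\mathcal H_i(x),\mathcal H_\ell[N]+\chi[\lambda]\}=\mathcal H_\ell\nabla_iN+\chi\nabla_i\lambda ,\tag{4.7}
$$

so the $\mathcal H_i$ are first class. The bracket of $\chi$ with itself vanishes. The mixed brackets of $\chi$ and $\mathcal H_\ell$ are the operators just inverted. The pair is therefore second class, and Dirac's algorithm ends with $(12-2\cdot3-2)/2=2$ degrees of freedom.

The constraints can also be solved explicitly by York's method [22]. Suppose $M_i=A=0$ and either $h_0=0$ or $h=0$. Set

$$
z_\phi=\big(\phi^4g,\ \phi^{-2}\mathring K+\tfrac t3\phi^4g\big),
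$$

which still has $M_i=A=0$. Regard $h_0(z_\phi)$ and $h(z_\phi)$ as maps $H^s\to H^{s-2}$. By (3.4) and (4.3), both have value $O(\ell)$ and derivative $8L+O(\ell)$ at $\phi=1$, and both have bounded second derivatives.

By contraction, each has a unique zero near $1$, and it satisfies $\phi=1+O(\ell)$. In both equations $\Delta\phi$ is bounded in $H^{s-1}$. So $\phi$ is bounded in $H^{s+1}$, and $W(\phi^4g)$ is bounded in $H^s$.

Finally, on $A=0$,

$$
\int\pi^{ij}\delta g_{ij}=\int\mathring\pi^{ij}\delta g_{ij}+\tfrac43t\,\delta\mathrm{Vol}.
$$

The first term is unchanged by $\phi$, and the second is exact at fixed $t$. This proves (I). It also shows that the reduced Hamiltonian is $\frac43\mathrm{Vol}(g)$, as in general relativity [22].

**Spatial gauge.** We use the identities

$$
\begin{aligned}
R_{ij}&=-\tfrac12g^{ab}\hat\nabla_a\hat\nabla_bg_{ij}+\nabla_{(i}W_{j)}+Q_{ij}(g,\hat\nabla g),\\
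W'[u]^i&=\nabla_au^{ai}-\tfrac12\nabla^i\operatorname{tr}u-u^{ab}(\Gamma^i_{ab}-\hat\Gamma^i_{ab}),\\
W'[\mathcal L_\beta g]&=\mathcal L_\beta W+\mathcal S\beta .
\end{aligned}
$$

Here $W'[u]$ is the variation of $W$ under $\delta g=u$. The operator $\mathcal S$ is $g^{ab}\hat\nabla_a\hat\nabla_b$ plus a zeroth order term containing the curvature of $\hat g$.

For a large constant $\mu$, Gårding's inequality and elliptic regularity make $\mathcal S-\mu:H^{\sigma+1}\to H^{\sigma-1}$ uniformly invertible on an admissible set. Put $P_i=M_i+\frac12\nabla_iA=\nabla^jK_{ij}-\frac12\nabla_ik$, and fix the shift by

$$
(\mathcal S-\mu)\beta=-W'[-2NK+Y_Ng+\lambda g]-2NP .\tag{4.8}
$$

The derivatives of $K$ cancel on the right, so $\beta=O(1)$ in $H^{\sigma+1}$. This choice gives $D_tW=\mu\beta-2NP$. The constant $\mu$ removes any need for a condition on $\hat g$.

**Evolution.** Introduce an independent field $w$, initially equal to $W$, and put $B=W-w$. We solve

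$$
D_tz=(X_N+Y_N+Z_\lambda+\zeta)z,\qquad D_tw=\mu\beta ,\tag{4.9}
$$

where

$$
\zeta g=0,\qquad\zeta K_{ij}=N\big(\tfrac14hg_{ij}-\nabla_{(i}B_{j)}\big).
$$

The added term vanishes when $h=B=0$. For $U=(g,K,w)$ the system takes the form

$$
\begin{aligned}
(\partial_t-\beta\cdot\hat\nabla)g+2NK&=f_1,\\
(\partial_t-\beta\cdot\hat\nabla)K+\tfrac12Ng^{ab}\hat\nabla_a\hat\nabla_bg&=f_2,\\
(\partial_t-\beta\cdot\hat\nabla)w&=f_3 .
\end{aligned}\tag{4.10}
$$

The terms in $f_1$ are $Y_Ng$, $\lambda g$ and $g\hat\nabla\beta$. Those in $f_2$ are $\nabla\nabla N$, $Y_NK$, $Nvg$, $N\nabla w$, $K\hat\nabla\beta$ and terms algebraic in $N,\lambda,K,g,\hat\nabla g$. Those in $f_3$ are $\mu\beta$ and $w\hat\nabla\beta$. By (3.4), (4.6) and (4.8), $f=O(1)$ as a map $\mathcal U^\sigma\to\mathcal U^\sigma$ for $\sigma\ge5$.

Freeze the coefficients in (4.10), and call the unknown $\tilde U$. Using $\hat g$ for the fibre metrics and the measure, define

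$$
E_\sigma=\sum_{a\le\sigma-1}\int\Big(|\hat\nabla^a\tilde K|^2+\tfrac14g^{bc}\langle\hat\nabla_b\hat\nabla^a\tilde g,\hat\nabla_c\hat\nabla^a\tilde g\rangle\Big)+\|\tilde g\|_0^2+\|\tilde w\|_\sigma^2 .
$$

The highest derivatives in $\dot E_\sigma$ cancel after one integration by parts. The commutators are bounded because $g,N,\beta\in H^\sigma$ and $\partial_tg\in L^\infty$, as in [20, Sec. 2.1]. Thus

$$
|\dot E_\sigma|\le C\big(E_\sigma+\|f\|^2_{\mathcal U^\sigma}\big),\tag{4.11}
$$

with $C$ independent of $\ell$.

Now iterate, taking the coefficients and $f$ from the previous iterate. For $T$ independent of $\ell$, (4.11) with $\sigma=s$ keeps all iterates in a slightly enlarged admissible set.

The difference of two iterates obeys (4.10) with a source made of the difference of the $f$'s and of terms such as $(\delta\beta)\cdot\hat\nabla U$, $(\delta N)K$ and $\delta(Ng^{ab})\hat\nabla_a\hat\nabla_bg$. Since $s-1\ge5$, this source is bounded in $\mathcal U^{s-1}$ by the previous difference. The iteration therefore contracts in $\mathcal U^{s-1}$ for small $T$.

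The limit solves (4.9), and it is continuous in $\mathcal U^s$ by the linear theory. The same difference estimate gives uniqueness and Lipschitz dependence.

**Propagation of the constraints.** Put $F=h-\nabla_iB^i$ and

$$
\mathcal E=\|A\|_4^2+\|B\|_4^2+\|F\|_3^2+\|P\|_3^2 .
$$

Write $\simeq$ for equality up to terms bounded in $H^3$ by $C\mathcal E^{1/2}$. Both $h$ and $M_i$ are such terms. Equations (4.3), (4.4) and (4.8) give exactly

$$
D_tA=NF+\big[\tfrac13(k+t)N-\tfrac32\lambda\big]A,\qquad D_tB=-2NP .
$$

The vector $\zeta$ is bounded in $\mathcal X^4$ by $C\mathcal E^{1/2}$. The term $\zeta h_0$ is algebraic in $\zeta$, and (3.4) with $\sigma=4$ controls $\zeta v$. Hence $\zeta h\simeq0$, and (4.3) with (4.5) gives

$$
D_th\simeq-2N\nabla^iM_i .
$$

By (4.7), only $\zeta$ contributes derivatives of the constraints to $D_tM_i$, so

$$
D_tM_i\simeq\nabla^j(\zeta K_{ij})-\nabla_i\operatorname{tr}(\zeta K)\simeq-\tfrac12N(\Delta B_i+\nabla_iF).
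$$

Combining these relations,

$$
D_tF\simeq N\Delta A,\qquad D_tP_i\simeq-\tfrac12N\Delta B_i .
$$

The pairs $(A,F)$ and $(B,P)$ thus obey homogeneous wave systems of the type (4.10). Because $s\ge6$, they are regular enough for the corresponding energy estimate, whose energy is equivalent to $\mathcal E$. Since $\mathcal E(t_0)=0$, it vanishes throughout. Then $\zeta=0$ and $w=W$, and (4.1) holds. This proves (II).

**Independence of the shift.** Consider a solution of (4.1) in $\mathcal X^{s+1}$ with the same data and any shift $\beta_0\in H^{s+1}$. Its pullback by diffeomorphisms $\varphi_t$ is in the gauge (4.8) if

$$
\partial_t\varphi=d\varphi\cdot\beta[\varphi^*z]-\beta_0\circ\varphi,\qquad\varphi_{t_0}=\mathrm{id}.
$$

This is a transport equation. Its velocity and source are bounded in $H^{s+1}$ and Lipschitz in $H^s$ as functions of $\varphi$. The same iteration solves it for a short time. The transport equation $D_tW=\mu\beta$ then keeps $W$ in $H^s$. Such a solution is therefore locally in time diffeomorphic to the one constructed above.

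**Accuracy.** Differentiating (4.9) in time shows that $\partial_t^jU$ is bounded in $\mathcal U^{s-j}$, uniformly in $\ell$, for $s-j\ge5$. All our estimates include Fréchet derivatives, so they may be differentiated along the solution. For large $s$ this bounds $\boldsymbol g_\ell$ in $C^m$.

Let $\mathcal H^{\le n}$ be the truncation of $\mathcal H$. Since $\mathcal H_\ell=0$, (3.6) gives $\mathcal H^{\le n}=O(\ell^{2n+2})$. On the constraint surface, the right side of (4.5) equals $\{\mathcal H_\ell(x),\mathcal H_\ell[N]\}/\sqrt g$. By (3.6) and (R2),

$$
\{\mathcal H_\ell(x),\mathcal H_\ell[N]\}=\{\mathcal H^{\le n}(x),\mathcal H^{\le n}[N]\}+O(\ell^{2n+2})=O(\ell^{2n+2}).
$$

Inverting (4.5) gives $\lambda=O(\ell^{2n+2})$. Consequently

$$
\dot z-\{z,\mathcal H^{\le n}[N]+\mathcal H_i[\beta^i]\}=(Z_\lambda+Y_N-Y_N^{\rm loc})z=O(\ell^{2n+2}).
$$

The truncation of (R3) involves finitely many derivatives, and its coefficients and remainder are bounded along the solution. It gives (4.2) and proves (III).

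**Comparison with perturbation theory.** Suppose the data have an expansion in $\ell^2$ through order $\ell^{2n}$, with remainder $O(\ell^{2n+2})$ in $\mathcal U^s$ for large $s$. By (3.6), the right side of (4.9) has such an expansion too, with a finite loss of derivatives.

Solve (4.9) order by order. The leading term $U_0$ solves the gauge-fixed Einstein equations. Each later $U_j$ solves their linearization with a known source, to which (4.11) applies. The sum $\sum_{j\le n}\ell^{2j}U_j$ satisfies (4.9) up to $O(\ell^{2n+2})$, so the difference estimate gives

$$
U=\sum_{j\le n}\ell^{2j}U_j+O(\ell^{2n+2})
$$

in a lower Sobolev norm. By (4.2), the induced expansion of $\boldsymbol g_\ell$ solves the covariant perturbative equations through order $\ell^{2n}$. The exact solution thus stays within the truncation error of a perturbative solution of (1.1).

## 5 Discussion

The reduction of [6] is a formal statement at first order for one operator. We have replaced it by an exact theory for arbitrary operators and any order. Its constraints are consistent at finite coupling, its free data are those of general relativity, and its solutions exist for a time that does not shrink with the cutoff length. Compared with [10, 11], there are no massive modes to initialize or control.

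The mechanism is the estimate (3.4). A correction with $2j+2$ derivatives and at least three factors costs at most $\ell^{-2j}$ after smoothing over a length $\ell$. Its coefficient $\ell^{2j}$ compensates for exactly this cost. The principal part of (4.10) is therefore that of general relativity.

The construction has a price. Unlike the formulation of [10], it uses a preferred foliation and is spatially nonlocal. The bracket of two Hamiltonian constraints is only shown to vanish up to $O(\ell^{2n+2})$, and the multiplier $\lambda$ compensates for the remainder. We have therefore not produced the exactly first-class local constraint asked for in [6]. We have shown that exact consistency and two degrees of freedom can be had without it. The choice of flow is also not unique, and terms beyond order $\ell^{2n}$ depend on it.

The results are local in time, and we make no claim about the limit $n\to\infty$ at fixed $\ell$. Matter couplings, asymptotically flat slices and slices of non-constant mean curvature remain to be treated. The asymptotically flat case, which needs weighted versions of (3.4), is the natural next step toward compact binaries.

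## A Additional mathematical details

### A.1 Regularity of the constraints

Work in a chart. The constraint $\mathcal H^{(0)}$ is affine in $\partial_1^2g_{22}$, with a coefficient proportional to $g^{11}g^{22}-(g^{12})^2>0$. The constraints $g^{ij}\mathcal H_j$ can be solved for $\partial_1\pi^{1i}$.

The spatial derivatives of these equations can be solved successively for the corresponding derivatives of $\partial_1^2g_{22}$ and $\partial_1\pi^{1i}$. One proceeds by total order, treating $g$ before $\pi$, and then by the number of $\partial_1$'s. Likewise, the derivatives of $\dot z-\{z,\mathcal H^{(0)}[N]+\mathcal H_i[\beta^i]\}$ can be solved for those of $\dot z$.

All these expressions therefore form part of a coordinate system on the space of Taylor coefficients of the fields. The corrections in $\ell$ change this system by a formally invertible transformation. By Taylor's formula, a series that vanishes when these coordinates vanish is a linear combination of them. At each order in $\ell$ the combination is finite and has smooth coefficients. This gives (R2) and (R3).

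### A.2 Estimates for the flow

Adding $\mathcal L_W$ to (3.1) changes the flow by a diffeomorphism [21] and gives

$$
\begin{aligned}
\partial_\tau g&=g^{ab}\hat\nabla_a\hat\nabla_bg-2Q,\\
\partial_\tau K&=g^{ab}\hat\nabla_a\hat\nabla_bK+b\cdot\hat\nabla K+cK,\\
\partial_\tau N&=g^{ab}\hat\nabla_a\hat\nabla_bN .
\end{aligned}\tag{A.1}
$$

Here $b$ is linear in $\hat\nabla g$, and $c$ has weight two. For data of finite regularity we define $V$ through (A.1). Its invariance then follows by continuity from the smooth case.

Let $[u]_r=\sup_\tau\|u\|_r+\|u\|_{L^2_\tau H^{r+1}}$. Consider

$$
\partial_\tau u=a^{ij}\hat\nabla_i\hat\nabla_ju+b\cdot\hat\nabla u+cu+f ,
$$

where $\operatorname{Re}a$ is uniformly positive and $[a]_\sigma$, $[b]_{\sigma-1}$, $[c]_{\sigma-2}$ are bounded, with $\sigma\ge4$. For $2\le r\le\sigma$, differentiating $r$ times and integrating once by parts gives

$$
\partial_\tau\|u\|_r^2+c_0\|u\|_{r+1}^2\le C\big(1+\|c\|_{\sigma-1}^2\big)\|u\|_r^2+C\|f\|_{r-1}^2 ,
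$$

with $c_0>0$. Grönwall's inequality yields

$$
[u]_r\le C\big(\|u(0)\|_r+\|f\|_{L^2_\tau H^{r-1}}\big).\tag{A.2}
$$

Iteration now solves (A.1) on an interval that is uniform on admissible sets, with $[g]_\sigma$, $[K]_{\sigma-1}$ and $[N]_\sigma$ bounded. This is the standard quasilinear parabolic construction [23].

The higher order energy inequalities are linear in the highest norms. Each subinterval of length comparable to $\tau$ contains a time at which the next norm is bounded by $C\tau^{-1/2}$ times the current bound. Restarting there $j$ times gives

$$
\|g_\tau\|_{\sigma+j}+\|K_\tau\|_{\sigma-1+j}\le C_j\tau^{-j/2},\qquad\|N_\tau\|_{\sigma+j}\le C_j\tau^{-j/2}\|N\|_\sigma .\tag{A.3}
$$

The gradient $(p_g,p_K,p_N)$ of $I\circ\Phi_\tau$ is obtained by solving the adjoint of the linearization of (A.1) backward, starting from the gradient of $I$. This system is triangular, and each diagonal block has the form covered by (A.2).

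The equations for $p_K$ and $p_N$ have no source. The source for $p_g$ consists of $(\hat\nabla^2N)p_N$ and of terms $\hat\nabla^aK\,\hat\nabla^bp_K$ with $a+b\le2$, multiplied by expressions in $g$ of weight $2-a-b$. For $2\le r\le\sigma-1$ and $\|N\|_\sigma\le1$, its norm in $L^2_\tau H^{r-1}$ is at most $C([p_K]_{r+1}+[p_N]_r)$. This uses the bounds on $[g]_\sigma$ and $[K]_{\sigma-1}$. Applying (A.2) first to $p_K$ and $p_N$, and then to $p_g$, gives

$$
\big(\|p_g\|_r+\|p_K\|_{r+1}+\|p_N\|_r\big)\big|_{0}\le C\big(\|p_g\|_r+\|p_K\|_{r+1}+\|p_N\|_r\big)\big|_{\tau}.\tag{A.4}
$$

Section 3.2 uses this with $r=\sigma-1$ and $r=\sigma-2$.

Finally, all these estimates hold for complex data in a fixed small neighbourhood of an admissible set, since $\operatorname{Re}g^{ab}$ remains positive there. The coefficients are holomorphic in the fields. So are the iterates, and hence their locally bounded limits. Cauchy's inequality then extends the bounds (3.4) and (3.6) to all Fréchet derivatives.
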